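\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the bubble decomposition]{A short proof of the bubble decomposition\\ for the equivariant harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

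\begin{abstract}
We study finite energy equivariant solutions of the harmonic map heat flow from $\R^2$ to $\Sp^2$. Jendrej and Lawrie showed that such a solution splits, continuously in time, into harmonic maps at separated scales, a body map, and an error that vanishes in the energy norm. We give a short direct proof of their theorem. One energy estimate for the time derivative shows that the tension, weighted by the radius, tends to zero in the self-similar region along \emph{all} times. A stereographic coordinate then reduces the bubbling analysis to the linear equation $y''=y$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

The harmonic map heat flow for $\Psi(t):\R^2\to\Sp^2\subset\R^3$ is the equation $\p_t\Psi=\Delta\Psi+|\nabla\Psi|^2\Psi$. Fix an integer $k\ge1$. For $k$-equivariant maps,
\[
\Psi(t,re^{i\theta})=\big(\sin u(t,r)\cos k\theta,\ \sin u(t,r)\sin k\theta,\ \cos u(t,r)\big),
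\]
it becomes
\begin{equation}\label{eq:hf}
\p_tu=\calT(u):=\p_r^2u+\frac1r\p_ru-\frac{k^2}{r^2}\sin u\cos u,\qquad u(0)=u_0,
\end{equation}
where $\calT(u)$ is known as the tension. The flow dissipates the Dirichlet energy
\[
E(u):=\pi\int_0^\infty\Big((\p_ru)^2+\frac{k^2}{r^2}\sin^2u\Big)\,r\,\ud r .
\]
For $\ell,m\in\Z$, let $\E_{\ell,m}$ consist of the finite energy functions with limits $\ell\pi$ at $r=0$ and $m\pi$ at $r=\infty$. Errors are measured in $\E:=\E_{0,0}$, with the norm
\[
\|g\|_{\E}^2:=\int_0^\infty\Big((\p_rg)^2+\frac{k^2}{r^2}g^2\Big)\,r\,\ud r .
\]
The bubbles are the stationary solutions
\[
Q_\lam(r):=2\arctan\big((r/\lam)^k\big),\qquad \lam>0 .
\]

\subsection{Statement of the results}

Our purpose is to give a new proof of the following result of Jendrej and Lawrie \cite[Theorem 1]{JL}.

\begin{mainthm}[Bubble decomposition]\label{thm:main}
Let $k\ge1$ and $\ell,m$ be integers, and let $u$ be the maximal solution of \eqref{eq:hf}, on $[0,T_+)$, with data $u_0\in\E_{\ell,m}$. Define the self-similar scale by
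\begin{equation}\label{eq:rho}
\rho(t):=\sqrt t\quad\text{if }T_+=\infty,\qquad \rho(t):=\sqrt{T_+-t}\quad\text{if }T_+<\infty .
\end{equation}
Then one can find $T_0\in(0,T_+)$, integers $N\ge0$, $m_\Delta$, $m_\infty$, a map $u^*\in\E_{0,m_\infty}$, signs $\iota_1,\dots,\iota_N\in\{-1,1\}$ and continuous scales $\lam_1,\dots,\lam_N:[T_0,T_+)\to(0,\infty)$ such that
\begin{equation}\label{eq:decomp}
u(t)=m_\Delta\pi+\sum_{j=1}^N\iota_j\big(Q_{\lam_j(t)}-\pi\big)+u^*+g(t),
\end{equation}
where $g(t)\in\E$ and, with $\lam_{N+1}:=\rho$,
\begin{equation}\label{eq:conv}
\lim_{t\to T_+}\Big(\|g(t)\|_{\E}+\sum_{j=1}^N\frac{\lam_j(t)}{\lam_{j+1}(t)}\Big)=0 .
\end{equation}

\emph{(Global solution)} When $T_+=\infty$, we have $m_\Delta=m$ and $u^*=0$.

\emph{(Blow-up solution)} When $T_+<\infty$, we have $N\ge1$.
\end{mainthm}

\begin{rem}
The proof identifies the parameters. The scales $\lam_j(t)$ are the radii $r<\rho(t)$ at which $\Psi(t)$ crosses the equator, that is, at which $\cos u(t,r)=0$. They are smooth in $t$, and $\iota_j$ is the sign of $\p_ru(t,\lam_j(t))$.
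\end{rem}

\begin{rem}
Bubbling along a suitable sequence of times, with no symmetry assumed, is due to Struwe \cite{Struwe}, Qing \cite{Qing}, Ding and Tian \cite{DT}, Wang \cite{Wang}, Qing and Tian \cite{QT}, Lin and Wang \cite{LW98}, and Topping \cite{Topping}. The proof of Theorem~\ref{thm:main} in \cite{JL} first obtains a sequential result from a profile decomposition and a virial identity. It then passes to all times by contradiction, using modulation theory and a minimal family of collision intervals, a notion introduced in \cite{JLwm}. Collision intervals also underlie the later results of Jendrej, Lawrie and Schlag \cite{JLS} without symmetry, of Aryan \cite{Aryan} for the radial critical heat equation, and of Samuelian \cite[Section 9]{Sam} on the disc. We do not know of an earlier written proof of Theorem~\ref{thm:main} that avoids them. The argument below uses none of the tools just listed, and the only result about the flow that it quotes is local well-posedness.
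\end{rem}

\begin{rem}
The configurations that actually occur in \eqref{eq:decomp} have since been studied by K.~Kim and Merle \cite{KM} for $k\ge3$, by T.~Kim \cite{Kim} for $k=1$, and by Jeong and T.~Kim \cite{JK} for $k=2$. These works take Theorem~\ref{thm:main} as their starting point. For earlier restrictions on finite time blow-up, see van der Hout \cite{vdH}.
\end{rem}

\subsection{Summary of the proof}

The sequential theory works at times where $\rho(t)\|\calT(u(t))\|_{L^2}$ is small, and the energy identity provides only a sequence of such times. We replace $\rho(t)$ by the smaller weight $r$ and prove that
\begin{equation}\label{eq:key}
\lim_{t\to T_+}\int_0^{\rho(t)}\big(r\,\calT(u(t))\big)^2\,r\,\ud r=0 ,
\end{equation}
with no exceptional times. The reason is that $\calT(u)=\p_tu$ solves a linear heat equation whose potential is at most $k^2/r^2$ in size, however concentrated $u$ may be. In an energy estimate with weight $r^2$, this potential contributes only a multiple of the dissipation $\|\p_tu\|_{L^2}^2$, which is integrable in time.

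The weaker information \eqref{eq:key} still forces bubbling. In the variable $x=k\log(r/\rho(t))$ it says that $u(t)$ solves the pendulum equation $w''=\sin w\cos w$ on $(-\infty,0)$, up to an error that is small in $L^2$. The quantity $(w')^2-\sin^2w$ is then uniformly small, so $w$ crosses the equator transversally. Between two crossings $w$ stays in one hemisphere, where the stereographic coordinate $y$ solves $y''=y$ up to a small error. Thus $y$ is close to a sum of two exponentials, and each exponential is one half of a bubble. This treats bubbles and necks together, by a single integration by parts; see Section~\ref{sec:static}.

The region $r\ge\rho(t)$ is handled in Section~\ref{sec:exterior}. Finally, transversal crossings move continuously and cannot be created or destroyed, so the number of bubbles and their signs are eventually constant.

Several ingredients are old. Energy estimates for the equation satisfied by $\p_tu$ go back, for this flow, to the regularity theory of \cite{Struwe}. Bounds for the tension near a singularity, under an almost-holomorphic hypothesis, were recently proved by He, Li and Song \cite{HLS}. The near conservation of $(w')^2-\sin^2w$ is the equivariant form of the Pohozaev identity used in the analysis of necks, as in \cite{LW98}. Logarithmic and stereographic coordinates are classical. The exterior estimate for global solutions (Lemma~\ref{lem:local-energy} and Proposition~\ref{prop:global}) follows \cite[Section 4.2]{JL}. What we add is the observation \eqref{eq:key} and the direct passage from it to the decomposition.

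\subsection{Notational conventions}

We write $E(u;r_1,r_2)$ and $\|g\|_{\E(r_1,r_2)}$ when the defining integrals are restricted to $(r_1,r_2)$. Norms in $L^2$ are taken with respect to $r\,\ud r$ for functions of $r$, and with respect to $\ud x$ for functions of $x$. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $k$, except in Section~\ref{sec:static}, where they depend only on the energy bound $A$. The Sobolev inequality $\|h\|_{L^\infty(I)}\le2\|h\|_{H^1(I)}$, valid on intervals of length at least $1$, is used freely. To justify integrations by parts we use the Lipschitz cut-offs
\[
\zeta_n(r):=\min\big(1,(n-|\log r|)_+\big).
\]
They have compact support in $(0,\infty)$, satisfy $|r\zeta_n'|\le1$, and increase to $1$ as $n\to\infty$.

\section{Preliminaries}

\subsection{Well-posedness}

We use the standard local theory, in the same form as \cite[Section 2.1]{JL}. It is due to Struwe \cite[Theorem 4.1]{Struwe}; see \cite[Theorem 5.2.1]{LW} for short time existence on $\R^2$.

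\begin{lem}[Local well-posedness]\label{lem:lwp}
Each $u_0\in\E_{\ell,m}$ generates a unique maximal solution $u(t)\in\E_{\ell,m}$, $0\le t<T_+$, of \eqref{eq:hf}. It has the following properties.
\begin{itemize}
\item[(i)] The function $u$ is smooth on $(0,T_+)\times(0,\infty)$, and the associated map $\Psi$ is smooth on $(0,T_+)\times\R^2$.
\item[(ii)] $E(u(t))+2\pi\int_0^t\|\p_tu(s)\|_{L^2}^2\,\ud s=E(u_0)$ for all $t<T_+$.
\item[(iii)] If $T_+<\infty$, then $\inf_{R>0}\limsup_{t\to T_+}E(u(t);0,R)>0$.
\end{itemize}
\end{lem}

By (ii), the remaining dissipation is finite and satisfies
\begin{equation}\label{eq:D}
D(t):=\int_t^{T_+}\|\p_tu(s)\|_{L^2}^2\,\ud s\to0\quad\text{as }t\to T_+ .
\end{equation}

\subsection{Basic estimates}

Given $\rho>0$ and a function $u(r)$, put $r=\rho e^{x/k}$ and $w(x)=u(r)$. Then
\begin{equation}\label{eq:log}
\begin{gathered}
E(u)=\pi k\int_\R\big((w')^2+\sin^2w\big)\,\ud x,\qquad \|u\|_{\E}^2=k\|w\|_{H^1}^2,\\
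\|w''-\sin w\cos w\|_{L^2}^2=k^{-3}\|r\,\calT(u)\|_{L^2}^2,
\end{gathered}
\end{equation}
and likewise on corresponding subintervals. The bubble $Q_\lam$ becomes $q(x-k\log(\lam/\rho))$, where
\begin{equation}\label{eq:q}
q(x):=2\arctan e^x,\qquad q(x)-\pi=-q(-x),\qquad 0\le q(x),\,q'(x)\le2e^x .
\end{equation}

\begin{lem}\label{lem:ends}
If $E(u)<\infty$, then $u\in\E_{\ell,m}$ for some $\ell,m\in\Z$, and the norms $\|u-\ell\pi\|_{\E(0,R)}$ and $\|u-m\pi\|_{\E(R,\infty)}$ are finite for all $R>0$. If $E(u;R,\infty)$ is below a positive constant depending only on $k$, then $\|u-m\pi\|_{\E(R,\infty)}^2\lesssim E(u;R,\infty)$.
\end{lem}

\begin{proof}
By \eqref{eq:log} we have $\sin w\in H^1(\R)$. So $\sin w\to0$ at $\pm\infty$, and the continuous function $w$ has limits in $\pi\Z$. On a half-line where $|\sin w|\le\frac12$, the distance from $w$ to its limit is at most $2|\sin w|$. This gives the finiteness of the norms. It also gives the last claim, because $\sup_{r\ge R}\sin^2u\lesssim E(u;R,\infty)$ by the Sobolev inequality.
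\end{proof}

In the rest of this section $u$ is the solution from Lemma~\ref{lem:lwp}.

\begin{lem}[Localized energy inequality]\label{lem:local-energy}
For $0<t_0<t_1<T_+$ and $R>0$,
\[
E(u(t_1);R,\infty)\le E(u(t_0);R/2,\infty)+\frac{C}{R}\sqrt{(t_1-t_0)E(u_0)D(t_0)},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
The density $\mathbf e:=\frac12\big((\p_ru)^2+k^2r^{-2}\sin^2u\big)$ obeys $\p_t\mathbf e=r^{-1}\p_r(r\,\p_ru\,\p_tu)-(\p_tu)^2$. Take $\phi(r):=\zeta_n(r)\min\big(1,(2r/R-1)_+\big)$, so that $|\phi'|\le4/R$. Then
\[
\frac{\ud}{\ud t}\int_0^\infty\mathbf e\,\phi\,r\,\ud r\le-\int_0^\infty\p_ru\,\p_tu\,\phi'\,r\,\ud r\le\frac4R\sqrt{E(u_0)}\,\|\p_tu\|_{L^2}.
\]
Integrate over $[t_0,t_1]$, apply the Cauchy--Schwarz inequality, and let $n\to\infty$.
\end{proof}

\subsection{A weighted estimate for the tension}

The next lemma is the source of continuity in time.

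\begin{lem}\label{lem:weighted}
Let $0<t_0<t_1<T_+$, $v:=\p_tu$ and $\psi(t,r):=\min(r,\sqrt{t-t_0})$. Then
\begin{equation}\label{eq:weighted}
\|\psi(t_1)v(t_1)\|_{L^2}^2+\int_{t_0}^{t_1}\|\psi(t)\,\p_rv(t)\|_{L^2}^2\,\ud t\le(17+2k^2)D(t_0).
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:hf} in time gives
\[
\p_tv=\frac1r\p_r(r\,\p_rv)-\frac{k^2\cos2u}{r^2}\,v .
\]
Let $\phi:=\zeta_n\psi$. The function $\phi^2$ is Lipschitz in $(t,r)$, vanishes at $t=t_0$, and vanishes for $r$ outside a compact subset of $(0,\infty)$. Almost everywhere,
\[
0\le\phi\le r,\qquad|\p_r\phi|\le2,\qquad\p_t(\phi^2)\le1 .
\]
An integration by parts yields, for almost every $t$,
\begin{align*}
\frac{\ud}{\ud t}\|\phi v\|_{L^2}^2
&=\int_0^\infty\Big(v^2\p_t(\phi^2)-2\phi^2(\p_rv)^2-4\phi\,\p_r\phi\,v\,\p_rv-2k^2\cos(2u)\frac{\phi^2}{r^2}v^2\Big)\,r\,\ud r\\
&\le-\|\phi\,\p_rv\|_{L^2}^2+(17+2k^2)\|v\|_{L^2}^2 ,
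\end{align*}
where we used $4|\phi\,\p_r\phi\,v\,\p_rv|\le\phi^2(\p_rv)^2+16v^2$. Integrate over $[t_0,t_1]$ and let $n\to\infty$, using monotone convergence.
\end{proof}

\begin{cor}\label{cor:tension}
The limit \eqref{eq:key} holds.
\end{cor}

\begin{proof}
For $t$ near $T_+$, apply \eqref{eq:weighted} with $t_1=t$ and $t_0=t-\frac12\rho(t)^2$. For $r\le\rho(t)$ we have $r\le\sqrt2\,\psi(t,r)$, so the integral in \eqref{eq:key} is $O(D(t_0))$. In both cases of \eqref{eq:rho}, $t_0\to T_+$ as $t\to T_+$, and we conclude by \eqref{eq:D}.
\end{proof}

\section{Localized bubbling}\label{sec:static}

This section concerns a single function of $x$; the flow plays no role.

\begin{prop}\label{prop:static}
For each $A>0$ there are $\eps_0,C>0$ for which the following holds. Suppose that $w\in C^2((-\infty,0])$ and $n\in\Z$ satisfy
\[
\int_{-\infty}^0\big((w')^2+\sin^2w\big)\,\ud x\le A^2
\]
and
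\begin{equation}\label{eq:eps}
\eps:=\|w''-\sin w\cos w\|_{L^2(-\infty,0)}^{1/2}+|w(0)-n\pi|\le\eps_0 .
\end{equation}
Then $\cos w$ has finitely many zeros $x_1<\dots<x_N$, where $N\ge0$, and they are negative and simple. With $\iota_j:=\sgn w'(x_j)$ and $x_{N+1}:=0$,
\begin{equation}\label{eq:static}
\Big\|w-n\pi-\sum_{j=1}^N\iota_j\big(q(\cdot-x_j)-\pi\big)\Big\|_{H^1(-\infty,0)}+\sum_{j=1}^Ne^{x_j-x_{j+1}}\le C(N+1)^2\eps .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: The crossings.}
Set
\[
f:=w''-\sin w\cos w,\qquad P:=(w')^2-\sin^2w .
\]
Then $P'=2fw'$. Since $P$ is integrable, it tends to zero along some sequence $x\to-\infty$. Hence
\begin{equation}\label{eq:P}
\|P\|_{L^\infty}\le2\|f\|_{L^2}\|w'\|_{L^2}\le2A\eps^2 .
\end{equation}
It follows that $w'(0)=O(\eps)$, and that $|w'|=1+O(\eps^2)$ at each zero of $\cos w$. For $\eps_0$ small these zeros are therefore simple. They lie in a compact subset of $(-\infty,0)$, because $\cos w(0)\ne0$ and because $\sin w\in H^1$ tends to zero at $-\infty$. So there are finitely many.

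Put $x_0:=-\infty$, $\iota_0:=\iota_{N+1}:=0$, and $I_j:=(x_j,x_{j+1})$ for $0\le j\le N$. On $I_j$ we have $|w-n_j\pi|<\pi/2$ for some integer $n_j$. Here $n_N=n$ and $n_j-n_{j-1}=\iota_j$, so that
\begin{equation}\label{eq:nj}
n_j=n-\sum_{i>j}\iota_i .
\end{equation}
In Steps 2--4 we fix $j$, and all norms are taken on $I_j$.

\smallskip
\textbf{Step 2: A linear equation.}
Let $h:=w-n_j\pi$ and $y:=\tan(h/2)$, so that $|y|\le1$ on $I_j$. We have
\[
\sin h=\frac{2y}{1+y^2},\qquad\cos h+y\sin h=1,\qquad y'=\frac{1+y^2}2\,w' .
\]
In particular $|y|\le|\sin w|$ and $|y'|\le|w'|$, so $\|y\|_{H^1}\le A$. Differentiate once more and substitute $w''=f+\sin h\cos h$ and $(w')^2=P+\sin^2h$:
\[
y''=\frac{1+y^2}2\big(w''+y(w')^2\big)=\frac{1+y^2}2\big(\sin h+f+Py\big)=y+\frac{1+y^2}2(f+Py).
\]
By \eqref{eq:eps} and \eqref{eq:P},
\begin{equation}\label{eq:linear}
\|y''-y\|_{L^2}\lesssim\eps .
\end{equation}
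Step 1 also determines the boundary values:
\begin{equation}\label{eq:bv}
\begin{aligned}
y&=-\iota_j, & y'&=\iota_j+O(\eps) &&\text{at }x_j,\text{ if }j\ge1,\\
y&=\iota_{j+1}+O(\eps),\quad & y'&=\iota_{j+1}+O(\eps)\quad &&\text{at }x_{j+1}.
\end{aligned}
\end{equation}
For $j=N$, the second line expresses $|w(0)-n\pi|+|w'(0)|\lesssim\eps$.

\smallskip
\textbf{Step 3: Two exponentials.}
Define
\[
a(x):=-\iota_je^{x_j-x},\qquad b(x):=\iota_{j+1}e^{x-x_{j+1}},\qquad z:=y-a-b,
\]
where $a=0$ if $j=0$. Then $z''-z=y''-y$. Since $z'-z=y'-y+2a$ and $z'+z=y'+y-2b$, the values \eqref{eq:bv} give
\[
z'=z+O(\eps)\ \text{ at }x_j,\qquad z'=-z+O(\eps)\ \text{ at }x_{j+1}.
\]
Insert these relations and \eqref{eq:linear} into the identity
\[
\|z\|_{H^1}^2=\big[zz'\big]_{x_j}^{x_{j+1}}-\int_{I_j}(z''-z)z\,\ud x .
\]
If $j=0$, then $z\in H^2(I_0)$, and all terms at $x_0=-\infty$ are zero. The result is
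\[
\|z\|_{H^1}^2+z(x_j)^2+z(x_{j+1})^2\lesssim\eps\big(\|z\|_{L^2}+|z(x_j)|+|z(x_{j+1})|\big),
\]
and therefore $\|z\|_{H^1}+|z(x_{j+1})|\lesssim\eps$. For $j\ge1$, \eqref{eq:bv} shows that $z(x_{j+1})=\iota_je^{x_j-x_{j+1}}+O(\eps)$. We have proved
\begin{equation}\label{eq:z}
\|z\|_{H^1}\lesssim\eps\quad(0\le j\le N),\qquad e^{x_j-x_{j+1}}\lesssim\eps\quad(1\le j\le N).
\end{equation}
For $\eps_0$ small, each $I_j$ thus has length at least $1$.

\smallskip
\textbf{Step 4: Return to $w$.}
The product $ab$ is constant on $I_j$, and it is $O(\eps)$ by \eqref{eq:z}. So, for $\eps_0$ small,
\[
\arctan a+\arctan b=\arctan\ti y,\qquad\text{where}\quad\ti y:=\frac{a+b}{1-ab}.
\]
Since $y-\ti y=z-\frac{ab}{1-ab}(a+b)$ and $\|a\|_{H^1},\|b\|_{H^1}\le1$, we have $\|y-\ti y\|_{H^1}\lesssim\eps$. Both $\arctan$ and its derivative are $1$-Lipschitz, so
\[
\|\arctan y-\arctan\ti y\|_{H^1}\lesssim\|y-\ti y\|_{H^1}+\|y-\ti y\|_{L^\infty}\|y'\|_{L^2}\lesssim\eps .
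\]
As $w=n_j\pi+2\arctan y$, this means that
\begin{equation}\label{eq:two}
\|w-n_j\pi-2\arctan a-2\arctan b\|_{H^1}\lesssim\eps .
\end{equation}
On the other hand, by \eqref{eq:q} and \eqref{eq:nj},
\[
n\pi+\sum_{i=1}^N\iota_i\big(q(x-x_i)-\pi\big)=n_j\pi-\sum_{1\le i\le j}\iota_i\,q(x_i-x)+\sum_{j<i\le N}\iota_i\,q(x-x_i).
\]
On the right, the terms $i=j$ and $i=j+1$ are $2\arctan a$ and $2\arctan b$; when one of them is absent, the corresponding function $a$ or $b$ is zero. By \eqref{eq:q}, every other term of the two sums has $H^1(I_j)$ norm $O(e^{x_i-x_j})$ if $i<j$, and $O(e^{x_{j+1}-x_i})$ if $i>j+1$. These are $O(\eps)$ by \eqref{eq:z}. Together with \eqref{eq:two}, this shows that the function in \eqref{eq:static} is $O((N+1)\eps)$ in $H^1(I_j)$. Summing over $j$ and using \eqref{eq:z} once more, we obtain \eqref{eq:static}.
\end{proof}

\section{The exterior region}\label{sec:exterior}

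We return to the solution $u$ of Theorem~\ref{thm:main} and describe it for $r\ge\rho(t)$.

\subsection{The exterior region for finite time blow-up solutions}

\begin{prop}[The body map]\label{prop:blowup}
If $T_+<\infty$, there are integers $m_\Delta,m_\infty$ and a map $u^*\in\E_{0,m_\infty}$ such that
\begin{equation}\label{eq:exterior}
\lim_{t\to T_+}\|u(t)-m_\Delta\pi-u^*\|_{\E(\rho(t),\infty)}=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $R>0$ and $R^2<t<t'<T_+$. Apply Lemma~\ref{lem:weighted} with $t_0=t-R^2$ and $t_1=t'$. On $[t,t']\times[R,\infty)$ we have $\psi\ge R$ and $r^{-2}\le R^{-2}$. Hence
\begin{equation}\label{eq:cauchy}
\|u(t')-u(t)\|_{\E(R,\infty)}^2\le(t'-t)\int_t^{t'}\|\p_tu(s)\|_{\E(R,\infty)}^2\,\ud s\lesssim\frac{T_+-t}{R^2}\,D(t-R^2).
\end{equation}
For each fixed $R<\sqrt{T_+}$ the right side tends to zero as $t\to T_+$. So there is a function $U$ on $(0,\infty)$ with $\|u(t)-U\|_{\E(R,\infty)}\to0$ for every $R>0$. Then $E(U;R,\infty)\le E(u_0)$ for every $R$, and Lemma~\ref{lem:ends} shows that $U\in\E_{m_\Delta,m_\Delta+m_\infty}$ for some integers $m_\Delta,m_\infty$. Put $u^*:=U-m_\Delta\pi$. For $t>T_+/2$, take $R=\rho(t)$ in \eqref{eq:cauchy} and let $t'\to T_+$. This gives
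\[
\|u(t)-U\|_{\E(\rho(t),\infty)}^2\lesssim D(2t-T_+),
\]
which tends to zero by \eqref{eq:D}.
\end{proof}

\subsection{The exterior region for global solutions}

\begin{prop}\label{prop:global}
If $T_+=\infty$, then \eqref{eq:exterior} holds with $m_\Delta=m$ and $u^*=0$.
\end{prop}

\begin{proof}
Fix $t_0>0$ and apply Lemma~\ref{lem:local-energy} with $t_1=t$ and $R=\sqrt t$. Since $E(u(t_0);\sqrt t/2,\infty)\to0$ as $t\to\infty$,
\[
\limsup_{t\to\infty}E(u(t);\sqrt t,\infty)\lesssim\sqrt{E(u_0)D(t_0)} .
\]
Letting $t_0\to\infty$, we see that the left side is zero. Now apply Lemma~\ref{lem:ends}.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m_\Delta$ and $u^*$ from Proposition~\ref{prop:blowup} or Proposition~\ref{prop:global}. Either $u^*=0$, or $\rho(t)\to0$ and Lemma~\ref{lem:ends} applies to $u^*\in\E_{0,m_\infty}$. In both cases
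\begin{equation}\label{eq:ustar}
|u^*(\rho(t))|+\|u^*\|_{\E(0,\rho(t))}\to0\quad\text{as }t\to T_+ .
\end{equation}
Define
\[
w(t,x):=u\big(t,\rho(t)e^{x/k}\big),\qquad x\le0 .
\]
By \eqref{eq:log}, $w(t)$ satisfies the energy bound of Proposition~\ref{prop:static} with $A^2=1+E(u_0)$. Let $\eps(t)$ be the quantity \eqref{eq:eps} for $w(t)$ and $n=m_\Delta$. Its first term tends to zero as $t\to T_+$, by \eqref{eq:log} and Corollary~\ref{cor:tension}. Its second term, $|u(t,\rho(t))-m_\Delta\pi|$, tends to zero by \eqref{eq:exterior}, the Sobolev inequality and \eqref{eq:ustar}. Hence there is $T_0\in(0,T_+)$ such that Proposition~\ref{prop:static} applies to $w(t)$ for \emph{every} $t\in[T_0,T_+)$.

We check that the resulting number $N$ and signs $\iota_j$ do not depend on $t$. Let $J\subset[T_0,T_+)$ be a compact interval. The function $\cos u$ is the third component of $\Psi$, so Lemma~\ref{lem:lwp}(i) gives $\cos w(t,x)\to(-1)^\ell$ as $x\to-\infty$, uniformly for $t\in J$. Also $\cos w(t,0)\ne0$. Thus the zeros of $\cos w$ with $t\in J$ form a compact subset of $J\times(-\infty,0)$, and they are simple in $x$. By the implicit function theorem, their number is locally constant in $t$, the ordered zeros $x_j(t)$ are smooth, and $\sgn\p_xw(t,x_j(t))$ is locally constant. Since $[T_0,T_+)$ is connected, $N$ and the $\iota_j$ are constant on it.

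Set $\lam_j(t):=\rho(t)e^{x_j(t)/k}$ and define $g(t)$ by \eqref{eq:decomp}. In the variable $r$, the bound \eqref{eq:static} gives
\[
\|g(t)+u^*\|_{\E(0,\rho(t))}+\sum_{j=1}^N\Big(\frac{\lam_j(t)}{\lam_{j+1}(t)}\Big)^k\to0\quad\text{as }t\to T_+ .
\]
By \eqref{eq:ustar}, $\|g(t)\|_{\E(0,\rho(t))}\to0$. In the exterior region, \eqref{eq:q} and \eqref{eq:exterior} yield
\[
\|g(t)\|_{\E(\rho(t),\infty)}\lesssim\|u(t)-m_\Delta\pi-u^*\|_{\E(\rho(t),\infty)}+\sum_{j=1}^N\Big(\frac{\lam_j(t)}{\rho(t)}\Big)^k\to0 .
\]
The same estimates show that $\|g(t)\|_\E$ is finite, so $g(t)\in\E$. This proves \eqref{eq:conv}.

Finally, suppose that $T_+<\infty$ and $N=0$. Then $u(t)-m_\Delta\pi-u^*\to0$ in $\E$, so that
\[
\limsup_{t\to T_+}E(u(t);0,R)\le\pi\|u^*\|_{\E(0,R)}^2\quad\text{for all }R>0 .
\]
The right side tends to zero as $R\to0$, contradicting Lemma~\ref{lem:lwp}(iii). Hence $N\ge1$ in the blow-up case.
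\end{proof}

\end{document}
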